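# CM-points on polynomial graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilu, Luca and Masser proved that only finitely many triples of CM-points lie on non-special straight lines. We extend this to every degree: apart from finitely many cases, the graph of a polynomial of degree at most $d$ cannot contain $d+2$ CM-points of which no two lie on the same special curve. The number $d+2$ is optimal, and an infinite family of cubics shows that excluding the special lines alone is not enough. We also study arbitrary plane curves of degree $d$. The least number of CM-points that is exceeded by only finitely many non-special curves is at least $d^2+d$ and at most a constant times $d^2$.

## 1. Introduction

André [An] showed that an irreducible curve in $\mathbb C^2$ with infinitely many CM-points is special. A *CM-point* is a point whose coordinates are *singular moduli*, that is, values $j(\tau)$ at quadratic points $\tau$ of the upper half-plane $\mathbb H$. The *special curves* are the horizontal and vertical lines through CM-points and the modular curves $Y_0(N)$, given by $\Phi_N(x,y)=0$. The curve $Y_0(1)$ is the line $x=y$.

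Allombert, Bilu and Pizarro-Madariaga [ABP] found all CM-points on non-special lines defined over $\mathbb Q$. For lines with complex coefficients, Bilu, Luca and Masser [BLM, Theorem 1.1] proved that only finitely many triples of distinct CM-points lie on a non-special line. Spence [Sp] gave an analogue for almost holomorphic modular functions, and explicit results on linear relations appear in [BK, FT]. The sources of ineffectivity in the underlying André–Oort theorem have recently been removed by Binyamini and by OpenAI; see the survey [Pi26].

Here we replace the line by the graph of a polynomial of any degree $d$. Any $d+1$ points with distinct abscissae lie on such a graph, so the question concerns $d+2$ points. Call two points *linked* if one of the following holds:

- **(L1)** they lie on the same horizontal or vertical line, or both lie on the line $x=y$;
- **(L2)** both lie on $Y_0(2)$;
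- **(L3)** they have the form $(x,y)$, $(y,x)$ and lie on a modular curve.

Linked CM-points always lie on a common special curve.

**Theorem 1.1.** *For every $d\ge1$, only finitely many sets of $d+2$ pairwise unlinked CM-points lie on the graph of a complex polynomial of degree at most $d$. For $d=1$, conditions (L2) and (L3) may be omitted from the definition.*

The case $d=1$ is the theorem of [BLM], of which we obtain a new proof. One might expect (L1) to suffice in every degree. It does not.

**Example 1.2.** Let $\xi_1,\xi_2,\xi_3$ be the singular moduli of discriminant $-23$, and put
$$H(X)=\prod_i(X-\xi_i),\qquad Q(X)=X^2-1487X+162000-(\xi_1+\xi_2+\xi_3).$$
A prime above $2$ generates the class group. So the roots of $\Phi_2(\xi_i,Y)$ are the other two $\xi_k$ and a singular modulus $\eta_i$ of discriminant $-92$, and the three $\eta_i$ are distinct. The roots of $\Phi_2(X,\cdot)$ have sum $X^2-1488X+162000$, whence $\eta_i=Q(\xi_i)$. It follows that
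$$(X-Y)\,\Phi_2(X,Y)=H(X)\bigl(X-Q(Y)\bigr)-H(Y)\bigl(Y-Q(X)\bigr),$$
because the difference of the two sides has degree at most $5$ and is divisible by $H(X)H(Y)$.

Let $(u,v)$ be a CM-point of $Y_0(2)$ with $H(u)H(v)\neq0$. The identity shows that $(v-Q(u))/H(u)$ and $(u-Q(v))/H(v)$ have a common value $\lambda$. The graph of $Q+\lambda H$ contains the five CM-points
$$(\xi_1,\eta_1),\quad(\xi_2,\eta_2),\quad(\xi_3,\eta_3),\quad(u,v),\quad(v,u).$$
For all but finitely many $(u,v)$, no two of them satisfy (L1).

Remark 1.2 of [BLM] asks for the least number $c_d^*$ such that all but finitely many non-special irreducible curves of degree $d$ have at most $c_d^*$ CM-points. The theorem of [BLM] says that $c_1^*=2$.

**Theorem 1.3.** *There is an absolute constant $C$ such that*
$$d^2+d\le c_d^*\le Cd^2\qquad(d\ge1).$$
*Moreover, only finitely many non-special irreducible curves of degree $d$ contain $d^2+d+1$ CM-points among whose coordinates no two distinct ones are isogenous. This becomes false with $d^2+d$ points.*

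This suggests that $c_d^*=d^2+d$, which we cannot prove for $d\ge2$. Nor do we classify the infinite families containing linked points.

As in [BLM], Pila's theorem reduces Theorem 1.1 to a "Main Lemma" on a determinant identity between modular functions. For $d=1$ that identity is analysed in [BLM] through $q$-expansions. We work instead at interior points of $\mathbb H$. If exactly two abscissae coincide at such a point, the corresponding ordinates must coincide too. An extremal argument supplies enough of these points to identify the two ordinates. Special values of modular functions and trees of lattices were used earlier for multiplicative independence by Pila and Tsimerman [PT]; see also Aslanyan, Eterović and Fowler [AEF]. The upper bound in Theorem 1.3 follows the differential-algebraic approach of Buium and Hrushovski–Pillay, which was applied to $j$ by Freitag and Scanlon [FS] and by Binyamini [Bi].

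**Plan of the article.** Section 2 recalls Pila's theorem. In Section 3 we state the Main Lemma and derive Theorem 1.1. Sections 4 and 5 contain the tools, and Sections 6–8 prove the Main Lemma. Theorem 1.3 is proved in Section 9.

## 2. $j$-Maps and the Theorem of Pila

Following [BLM], a *$j$-map* is either a constant function on $\mathbb H$ whose value is a singular modulus, or a function $j(\gamma z)$ with $\gamma\in\mathrm{GL}_2^+(\mathbb Q)$. A non-constant $j$-map has the form $j(mz+\nu)$ with rational $m>0$ and $\nu$. The number $m$ is its *level*. It is the order of the pole in $q=e^{2\pi iz}$.

The special curves of $\mathbb C^n$ are the images of $\mathbb H$ under tuples of $j$-maps, not all constant [BLM, Proposition 2.3]. Up to a permutation of coordinates, a special variety is a product of a CM-point and of special curves without constant coordinates.

**Theorem 2.1** (Pila [Pi11]). *An algebraic set $V\subset\mathbb C^n$ has only finitely many maximal special subvarieties.*

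A CM-point of a special variety of positive dimension lies on a special curve inside that variety: let just one factor vary. Hence *all but finitely many CM-points of $V$ lie on special curves contained in $V$.*

**Lemma 2.2.**

1. *Given finitely many distinct non-constant $j$-maps, a substitution from $\mathrm{SL}_2(\mathbb Z)$ makes the level of one of them larger than all the other levels. Hence these maps and $1$ are linearly independent over $\mathbb C$.*
2. *If two distinct $j$-maps have the same value at $z_0$, and this value is not $0$ or $1728$, then their difference has a simple zero at $z_0$.*

**Proof.** (1) Write the maps as $j(Az)$ with primitive integer matrices $A$, and let $M$ be the largest determinant. By the theory of elementary divisors we can turn a map with determinant $M$ into $j(Mz)$. Every other map is then $j((az+b)/e)$ with positive integers $a,e$ such that $ae\le M$ and $(a,e)\ne(M,1)$. Its level $a/e$ is less than $M$.

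(2) We have $j'\ne0$ wherever $j\ne0,1728$, which settles the case when one map is constant. Otherwise write the maps as $j\circ\gamma$ and $j\circ\gamma'$ with $\gamma z_0=\gamma'z_0$. The automorphism $\gamma^{-1}\gamma'$ of $\mathbb H$ is non-trivial and fixes $z_0$, so its derivative there is not $1$. ∎

## 3. Main Lemma and Proof of Theorem 1.1

**Lemma 3.1** (Main Lemma). *Let $n\ge3$. Let $x_1,\dots,x_n$ be distinct $j$-maps and $y_1,\dots,y_n$ be distinct $j$-maps, with at least one of the $2n$ maps non-constant. Assume that*
$$\sum_{i=1}^n\frac{y_i}{\prod_{k\ne i}(x_i-x_k)}=0.\tag{3.1}$$
*Then one of the following holds:*

- **(i)** *$x_i=y_i$ for two indices $i$;*
- **(ii)** *$x_i=y_k$ and $x_k=y_i$ for some $i\ne k$, and these maps are non-constant;*
- **(iii)** *$\Phi_2(x_i,y_i)=0$ for three indices $i$, for exactly one of which $x_i$ is constant.*

**Proof of Theorem 1.1.** Put $n=d+2$, and let $V\subset\mathbb C^{2n}$ be defined by the vanishing of the determinant with rows $(1,x_i,\dots,x_i^d,y_i)$. Up to sign, this determinant is the Vandermonde determinant of the $x_i$ times the sum in (3.1).

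The sets in the theorem give CM-points of $V$. If there are infinitely many, one of them lies on a special curve in $V$. The $j$-maps parametrizing this curve satisfy the hypotheses of the Main Lemma. Conclusions (i), (ii) and (iii) give two points of our set satisfying (L1), (L3) and (L2) respectively. This proves the first assertion.

For the second we show that (ii) and (iii) are impossible when $n=3$. Suppose that (ii) holds for the indices $1,2$. Collinearity gives $x_3+y_3=x_1+x_2$. Linear independence then forces $x_3\in\{x_1,x_2\}$, a contradiction.

Suppose that (iii) holds with $x_3$, and hence $y_3$, constant. Let $m_i,n_i$ be the levels of $x_i,y_i$ for $i=1,2$. By Lemma 2.2 we may assume that $m_1\ne m_2$. From
$$(y_1-y_3)(x_2-x_3)=(y_2-y_3)(x_1-x_3)$$
we get $n_1-m_1=n_2-m_2$. But $n_i-m_i$ is either $m_i$ or $-m_i/2$, so $m_1=m_2$, again a contradiction. ∎

## 4. Lattices and Trees

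### 4.1. Standard facts

A lattice $L\subset\mathbb Q^2$ defines the map $z\mapsto j(\{az+b:(a,b)\in L\})$. In this way we identify non-constant $j$-maps $u$ with lattices $L_u$ up to rational scalars.

For a prime $p$, let $u_p$ be the class of $L_u\otimes\mathbb Z_p$ in the Bruhat–Tits tree $\mathcal T_p$. The vertices $u_p$ determine $u$, and finitely many of them may be changed at will. The $p+1$ edges at $u_p$, called *directions*, correspond to the lines in $L_u/pL_u$. Put
$$N(u,v)=\prod_pp^{\operatorname{dist}(u_p,v_p)}.$$
Then $v$ is represented by a sublattice of $L_u$ with cyclic quotient of order $N(u,v)$, and $(u,v)$ parametrizes $Y_0(N(u,v))$.

A quadratic point $z$ identifies $\mathbb Q^2$ with $K=\mathbb Q(z)$. Each $u$ then has an order $\mathcal O_u\subset K$ of multipliers, of discriminant $\Delta_u$, and $L_u$ is an invertible $\mathcal O_u$-module. The $p$-adic valuation of the conductor depends only on $u_p$ and is called its *depth*. A direction is *descending* if the depth increases along it. We say that $w_p$ lies *below* $u_p$ if it equals $u_p$ or lies in a descending direction from it. We say that $w$ lies below $u$ if this holds for all $p$.

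The following facts are the lattice form of the theory of isogeny volcanoes; see [Su, §2] and [Co, §7].

**(T1)** We have $u(z)=v(z)$ if and only if $v=\beta u$ for some $\beta\in K^\times$.

**(T2)** Depth changes by at most $1$ along an edge. The non-descending directions at $u_p$ are the $\mathcal O_u$-stable lines, and there are $1+(\Delta_u/p)$ of them. After a descending step, every further step of a path without backtracking is descending.

**(T3)** If $p=\mathfrak p\bar{\mathfrak p}$ splits in $K$, the vertices of depth $0$ form a line, the *axis*, and depth is distance to the axis. The ideals $\mathfrak p$ and $\bar{\mathfrak p}$ translate the axis by one step in opposite senses.

**(T4)** If $w$ lies below $u$, then $u=\mathcal O_uw$ and $\Delta_w=N(u,w)^2\Delta_u$. Hence, if $w,w'$ lie below maps $u,u'$ with the same order, then $w'=\beta w$ implies $u'=\beta u$. In particular, if $\Delta_u<-4$, distinct maps below $u$ have distinct values.

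We also need to move the point $z$. The points where $u$ takes a given singular value form an orbit of $\mathrm{SL}(L_u)$. Moving in this orbit amounts to keeping the action of $K$ and applying an element of $\mathrm{SL}(L_u)$ to all the lattices. Since $\mathrm{SL}_2(\mathbb Z)$ is dense in $\prod_p\mathrm{SL}_2(\mathbb Z_p)$, we obtain:

**(T5)** Keeping $u(z)$ fixed, we may *rotate* any finite configuration about $u$ by elements of $\mathrm{SL}_2(\mathbb Z_p)$, independently for each $p$.

Rotations act transitively on the vertices at a given distance from $u_p$ and on the oriented lines through $u_p$. They act doubly transitively on the directions. If one direction is labelled $\infty$, the others can be labelled by $\mathbb F_p$ so that all translations are induced by rotations fixing $\infty$. When we prescribe an axis, only its intersection with a large ball matters.

### 4.2. The shape of a coincidence

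Fix a non-constant $j$-map $o$, the *base*. Put $r_w=N(o,w)$, and represent each $w$ by its sublattice $L_w\subset L_o$ of index $r_w$. The lattice $L_w+L_{w'}$ is the median of $o,w,w'$ in every tree. So with $c(w,w')=[L_o:L_w+L_{w'}]$ we have
$$r_wr_{w'}=c(w,w')^2N(w,w').\tag{4.1}$$

Let $z$ be a quadratic point at which $\Delta_o=-E$. For integers $r>0$ and $t$ with $4r\mid t^2+E$, put
$$[r,t]=rL_o+\frac{t+\sqrt{-E}}2\,L_o.$$
Since $L_o$ is invertible, these sublattices behave like the corresponding ideals of $\mathcal O_o$. Thus $[r,t]$ has index $r$, and $[r,t]=[r,t']$ exactly when $t\equiv t'\pmod{2r}$. Also
$$\bigl[L_o:[r,t]+[r',t']\bigr]=\gcd\bigl(r,r',(t-t')/2\bigr).\tag{4.2}$$

**Lemma 4.1.** *If $w\ne w'$ and $w(z)=w'(z)$, then $4r_wr_{w'}=t^2+k^2E$ for some integers $t$ and $k\ge1$ with the following property: if $k=1$, then $L_w=[r_w,-t]$ and $L_{w'}=[r_{w'},t]$.*

**Proof.** Write $L_{w'}=\beta L_w$. Then $\beta$ is irrational and has norm $r_{w'}/r_w$. Put $\phi=r_w\beta$, so that $\bar\phi=r_{w'}\beta^{-1}$. From $r_wL_o\subset L_w$ we get $\phi L_o\subset L_{w'}$, and likewise $\bar\phi L_o\subset L_w$.

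In particular $\phi\in\mathcal O_o$, so $\pm\phi=(t+k\sqrt{-E})/2$ with $k\ge1$. Taking norms gives the equation. If $k=1$, the two lattices contain $[r_w,-t]$ and $[r_{w'},t]$ respectively, and the indices agree. ∎

## 5. Isolated Coincidences

In this section $S$ is a finite non-empty set of non-constant $j$-maps and $o$ is any base.

**Proposition 5.1.** *Let $u\in S$ have the largest $r_u$, and let $z$ be a quadratic point at which $o$ lies below $u$. Then every other member of $S$ has larger conductor than $u$. If $u(z)\ne0$, the members of $S$ have distinct values at $z$. If $u(z)=0$, no three of them have the same value.*

**Proof.** Put $r=r_u$, and write $f_w$ for the conductor of $w$. We have $f_w\ge f_o/r_w\ge f_o/r=f_u$. If equality holds, $o$ lies below $w$, and $w=u$ by (T4).

Suppose that distinct $w,w'\in S$ coincide at $z$. Lemma 4.1 gives
$$t^2+k^2r^2|\Delta_u|=4r_wr_{w'}\le4r^2.$$
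So $k=1$ and $|\Delta_u|\le4$. If $\Delta_u=-4$, both lattices equal $[r,0]$, which is absurd. If $\Delta_u=-3$, then
$$t^2\le4r_wr-3r^2=r_w^2-(r-r_w)(3r-r_w)\le r_w^2.$$
The equality $|t|=r_w$ would give $r_w=r_{w'}=|t|$ and hence $w=w'$. Thus $|t|<r_w$. It follows that $w$ determines $t$, and therefore determines $r_{w'}$ and $w'$. ∎

For distinct $w,w'\in S$ put
$$D(w,w')=4r_wr_{w'}-c(w,w')^2=c(w,w')^2\bigl(4N(w,w')-1\bigr).$$

**Proposition 5.2.** *Let the pair $u,v\in S$ maximize $D(u,v)$, and put $c=c(u,v)$ and $N=N(u,v)$. Let $\tau\in\{0,1,2\}$. If $\tau=2$, assume that $r_u\ne r_v$ and $N\ge3$. Suppose that $u(z)=v(z)$ at a quadratic point $z$ where $\Delta_o=c^2(\tau^2-4N)$. Then no other pair in $S$ coincides at $z$.*

**Proof.** Put $D=D(u,v)$ and $E=c^2(4N-\tau^2)$, so that $E\ge\frac8{11}D$. Since $N(w,w')\ge2$, every pair satisfies
$$4r_wr_{w'}\le\tfrac87D(w,w')\le\tfrac{11}7E.$$
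So in Lemma 4.1 we always have $k=1$ and $t^2\le\frac47E$.

Write the pair $u,v$ as $[r_1,s],[r_2,-s]$ with $r_1\ge r_2$. Then $|s|=\tau c$, $r_1=ac$ and $r_2=bc$ with $ab=N$. We have $a\ge2$, and $a\ge3$ if $\tau=2$. Hence $|s|\le2r_1/3$.

Let $[r_3,t],[r_4,-t]$ be a coinciding pair, with $r_3\ge r_4$. Then $t^2\le\frac4{11}(E+t^2)\le\frac{16}{11}r_3^2$, so $|t|<4r_3/3$. If $[r_3,t]=[r_1,s]$, these bounds force $t=s$, and the two pairs are the same.

Otherwise put $m=(s-t)/2$, $\ell=(s+t)/2$ and $g=\gcd(r_1,r_3,m)$. By (4.2) and the maximality of $D$,
$$4r_1r_3-g^2\le D.\tag{5.1}$$

Suppose that $m=0$. Then $r_1r_2=r_3r_4$ and $r_1\ne r_3$. With $\rho=\min(r_1,r_3)$ we have $g^2\le\rho|r_1-r_3|$. The left side of (5.1) is therefore at least $4\rho^2\ge4r_1r_2>D$, a contradiction.

Thus $m\ne0$ and $g\le|m|$. We have $m^2<E$ and
$$(4r_1r_2)(4r_3r_4)=(E+s^2)(E+t^2)=(E+m^2)^2+\ell^2(2E-2m^2+\ell^2).$$
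Consequently
$$D\ge4r_1r_3-m^2\ge\sqrt{\frac{r_1r_3}{r_2r_4}}\,(E+m^2)-m^2\ge\sqrt{\frac ab}\;E.\tag{5.2}$$

For $\tau=0$ this is impossible, as $E>D$. For $\tau=1$ we have $E=D$, so equality holds throughout. Then $r_1=r_2$, $r_3=r_4$ and $t=-s$, and the two pairs are the same. For $\tau=2$ we have $a>b$ and $N-1\ge2b$, so
$$\Bigl(\frac DE\Bigr)^2=\Bigl(1+\frac3{4(N-1)}\Bigr)^2<1+\frac2{N-1}\le1+\frac1b\le\frac ab.$$
This contradicts (5.2). ∎

## 6. Initializing the Proof of the Main Lemma

Assume the hypotheses of the Main Lemma. Put $\mathcal X=\{x_1,\dots,x_n\}$, and write $y_w=y_i$ when $w=x_i$. Let $S$ be the set of non-constant members of $\mathcal X$. It is not empty, since otherwise (3.1) would contradict Lemma 2.2(1).

**Lemma 6.1.** *Suppose that no three members of $\mathcal X$ coincide at $z$. Then there are functions $\varepsilon_{uv}$, holomorphic and non-zero at $z$, such that*
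$$\sum_{\{u,v\}}\varepsilon_{uv}\,\frac{y_u-y_v}{u-v}$$
*is holomorphic at $z$, the sum being over the pairs that coincide there. In particular, if $\{u,v\}$ is the only such pair, then $y_u(z)=y_v(z)$.*

**Proof.** For a coinciding pair put $G(T)=\prod_{w\ne u,v}(T-w)$. The terms of (3.1) belonging to $u$ and $v$ add up to
$$\frac1{G(u)}\cdot\frac{y_u-y_v}{u-v}+y_v\,\frac{G(u)^{-1}-G(v)^{-1}}{u-v}.$$
The second summand is holomorphic at $z$. So is every term of (3.1) that belongs to no coinciding pair. ∎

There are two cases, according as $\mathcal X$ does or does not contain a constant.

## 7. The Case of a Constant Abscissa

### 7.1. One more lemma

**Lemma 7.1.** *Let $u,o$ be non-constant $j$-maps and $\xi$ a singular modulus of discriminant $\Delta$. Let $Z$ be the set of points at which $u=\xi$ and $o$ lies below $u$. Let $y\ne y'$ be $j$-maps; if both are non-constant, assume that $o\in\{u,y,y'\}$. Suppose that $y-y'$ vanishes on $Z$, with multiple zeros if $\xi\in\{0,1728\}$. Then one of the following holds:*

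- **(a)** *$\{y,y'\}=\{u,\xi\}$;*
- **(b)** *$\{y,y'\}=\{u',\xi'\}$ with $N(u,u')=2$ and $\Phi_2(\xi,\xi')=0$. Moreover $\Delta\equiv1\pmod8$ and $N(o,u)$ is even.*

**Proof.** By (T2) and (T5) the set $Z$ is not empty, so $y,y'$ are not both constant.

There are at least two descending directions at $u_p$, unless $p=2$ and $\Delta\equiv1\pmod8$. Call a non-constant map $w$ *exceptional* if $\Delta\equiv1\pmod8$ and the vertices $w_2,o_2$ differ from $u_2$ and lie in different directions from it. If $w$ is not exceptional, we can choose $z\in Z$ with $w$ below $u$. If it is exceptional, we can choose $z\in Z$ with $w_2$ on the axis and $w_p$ below $u_p$ for odd $p$.

Let $\xi\in\{0,1728\}$. By Lemma 2.2(2), the common value of $y,y'$ at each point of $Z$ is $0$ or $1728$. A non-constant map other than $u$ can be placed below $u$, where its conductor exceeds $1$. So neither $y$ nor $y'$ is such a map, and (a) holds. From now on $\Delta<-4$.

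Suppose that $y,y'$ are both non-constant. We may assume that $o=y'$, shrinking $Z$ if $o=u$. If $y$ is not exceptional, (T4) gives $y=y'$. If it is exceptional, we can give $y$ an odd conductor while that of $y'$ is even. Both are impossible.

We may therefore assume that $y'$ is a constant $\xi'$, and that $y\ne u$. Place $y$ as described above. It then lies below a map with the same order as $u$.

Let $p\mid N(u,y)$. If $u_p$ has two descending directions, we can rotate $y_p$ into another descending direction while keeping $o_p$ below $u_p$. By (T4) this changes the value of $y$, which is impossible. Hence $N(u,y)=2^k$ and $\Delta\equiv1\pmod8$.

If $k\ge2$, a rotation congruent to $1$ modulo $2^{k-1}$ changes just the last step of the path from $u_2$ to $y_2$ and fixes all directions at $u_2$. It changes the value of $y$: by (T4) if $y$ is not exceptional, and by changing the conductor otherwise. So $k=1$, and $\Phi_2(\xi,\xi')=0$. Finally, if $N(o,u)$ were odd, we could place $y_2$ both on and off the axis, obtaining two different values. This proves (b). ∎

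### 7.2. Conclusion

Assume that $\mathcal X$ contains a constant. Call a constant in $\mathcal X$ *deep* if its conductor is maximal among the constants in $\mathcal X$ with the same CM field.

Let $\xi$ be deep, or any constant in $\mathcal X$ if $|S|=1$. Choose a base $o$ and a map $u\in S$ with largest $r_u$, and let $z\in Z$. By Proposition 5.1, the pairs in $\mathcal X$ coinciding at $z$ are $\{u,\xi\}$ and, if $\xi=0$, possibly some disjoint pairs in $S$ of conductor greater than $1$.

By Lemmas 6.1 and 2.2(2), the function $(y_u-y_\xi)/(u-\xi)$ is holomorphic at $z$ if $\xi\neq0$, and has at most a simple pole if $\xi=0$. The zero of $u-\xi$ is triple for $\xi=0$ and double for $\xi=1728$. Hence $y_u-y_\xi$ satisfies the vanishing hypothesis of Lemma 7.1.

**The subcase $S=\{u\}$.** Take $o=u$. Then (b) is excluded, so $\{y_u,y_\xi\}=\{u,\xi\}$ for every constant $\xi\in\mathcal X$. There are at least two constants. Hence $y_u=u$ and $y_\xi=\xi$, which gives (i).

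**The subcase $|S|\ge2$, with $y_\xi$ constant for some deep $\xi$.** Any base is allowed. Alternative (a) gives (i). Alternative (b) puts $(\xi,y_\xi)$ and $(u,y_u)$ on $Y_0(2)$. Repeating the argument with $u$ as base gives either (i) or a second non-constant point on $Y_0(2)$, and hence (iii).

**The subcase $|S|\ge2$, with $y_\xi$ non-constant for every deep $\xi$.** For such a $\xi$ take $o=y_\xi$. Any $u$ with largest $r_u$ differs from $o$, so (b) holds with $u'=o$. In particular, $2$ splits in the CM field of every constant in $\mathcal X$.

Fix one deep $\xi$. The largest $r_u$ equals $2$, so every member of $S$ other than $o$ can serve as $u$. Its ordinate $y_u$ is constant, equal to the invariant of the unique descending $2$-neighbour of a lattice with invariant $\xi$. The ordinates are distinct, so $S=\{o,u\}$.

Choose $z$ with $o(z)=u(z)=j(\sqrt{-2})$. This value is not in $\mathcal X$, so Lemma 6.1 gives $y_o(z)=y_u$. But either $y_o$ is a constant different from $y_u$, or its value has CM field $\mathbb Q(\sqrt{-2})$, which is not the field of $y_u$. This subcase is impossible.

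## 8. The Case of Non-Constant Abscissae

Now $\mathcal X=S$. Fix any base $o$, and take $u,v,c,N$ as in Proposition 5.2. Write $\{y,y'\}=\{y_u,y_v\}$. We shall prove that
$$\{y,y'\}=\{u,v\},\tag{8.1}$$
which gives (i) or (ii).

Let $\mu$ be the median of $o,u,v$. Put $a=N(\mu,u)$ and $b=N(\mu,v)$. Then $N=ab$, $r_u=ac$ and $r_v=bc$. For $p\mid N$, let $I_p$ be the segment from $u_p$ to $v_p$. Call a line in $\mathcal T_p$ *admissible* if it contains $I_p$ and shares no edge with the path from $\mu_p$ to $o_p$. Such lines exist, because every vertex has at least three directions.

### 8.1. Two kinds of points

Put $\alpha=(1+\sqrt{1-4N})/2$ and $\mathcal O=\mathbb Z[\alpha]$. Every element of $\mathcal O\smallsetminus\mathbb Z$ has norm at least $N$, with equality only for $\pm\alpha$ and $\pm\bar\alpha$. Each $p\mid N$ splits and is prime to the conductor. Since $\alpha+\bar\alpha=1$, the element $\alpha$ translates the axis by $\operatorname{ord}_pN$, the length of $I_p$.

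A point is of the *first kind* if:

- $\mathcal O_\mu=\mathcal O$;
- for $p\mid N$ the axis is admissible and $\alpha u_p=v_p$;
- for $p\nmid N$ the vertex $o_p$ lies below $\mu_p$.

For $p\nmid N$, the element $\alpha$ fixes $\mu_p=u_p=v_p$. So at such a point $\alpha u=v$, and $o$ lies below $\mu$. By (T5) we may choose independently the value $\mu(z)$ of discriminant $1-4N$, the admissible axes, and the rotations at $p\nmid N$ that keep $o_p$ below $\mu_p$.

Points of the *second kind* are defined when $a\ne b$ and $a,b$ are not both even. Put $\tau=0$ if $N=2$ and $\tau=2$ otherwise, and let $\alpha'=(\tau+\sqrt{\tau^2-4N})/2$. Choose $z$ with $\mathcal O_\mu=\mathbb Z[\alpha']$. Rotate as above, using $\alpha'$, at the odd primes, and also at $2$ if $N$ is odd.

If $N$ is even, $\mu_2$ is an end of $I_2$, say $u_2$. As $\alpha'$ is primitive of norm $N$, the vertex $\alpha'\mu_2$ is at distance $\operatorname{ord}_2N$ from $\mu_2$. Rotate $v_2$ onto it. Its direction is the image of $\alpha'$ in $L_\mu/2L_\mu$, a stable line. The discriminant is even, so the other two directions are descending. Thus again $\alpha'u=v$ and $o$ lies below $\mu$.

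Proposition 5.2 and Lemma 6.1 now give
$$y(z)=y'(z)\quad\text{at all points of either kind.}\tag{8.2}$$

Consider a point of the first kind and a prime $p\nmid N$. Let $e_p$ be the number of non-descending directions at $\mu_p$. It is $0$ for $p=2$, since $1-4N\equiv5\pmod 8$. It is at most $1$ for $p=3$, since $1-4N\not\equiv1\pmod3$. Hence $2e_p<p$ in all cases.

Label by $\infty$ the direction of $o_p$, or any descending direction if $o_p=\mu_p$. At most $e_p$ translations move a given vertex into a non-descending direction. So *any two given vertices can be placed below $\mu_p$, together with $o_p$.*

Call a point of the first kind *good* if the non-constant maps among $y,y'$ lie below $\mu_p$ at every $p\nmid N$. At a good point, define the *projection* $w$ of a non-constant $y$ as follows. For $p\mid N$, let $w_p$ be the vertex of the axis nearest to $y_p$. For $p\nmid N$, let $w_p=\mu_p$. Then $\mathcal O_w=\mathcal O$, and $y$ lies below $w$.

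### 8.2. Proof that $y$ and $y'$ are non-constant

By (8.2) they are not both constant. Suppose that $y'$ is constant. Fix the admissible axes, and let $\mu(z)$ run through all values of discriminant $1-4N$, always at good points.

By (T3), the projection of $y$ is $w=\mathfrak a\mu$ for an invertible ideal $\mathfrak a$ independent of $\mu(z)$. By (T4), the value $y(z)=y'$ determines $w(z)$, and hence $\mu(z)$. So $\mathcal O$ has class number $1$. A prime divisor of $N$ is then the norm of an element of $\mathcal O\smallsetminus\mathbb Z$, which forces $N$ to be prime.

Points of the second kind therefore exist. By (8.2), the CM field of $y'$ equals both $\mathbb Q(\alpha)$ and $\mathbb Q(\alpha')$. But these fields differ. This is clear for $N=2$, and for $N\ge3$ it follows from
$$(2N-2)^2<(N-1)(4N-1)<(2N-1)^2.$$

### 8.3. The primes dividing $N$

Let $p\mid N$. Call a vertex *outer* if it lies on an admissible line but not on $I_p$. If a vertex is not outer, its nearest vertex on every admissible line belongs to $I_p$.

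*We claim that if $y_p\ne y'_p$, then neither vertex is outer.* By (8.2) they have equal depth for every admissible axis, so they lie on the same admissible lines.

Let $J$ be the intersection of all admissible lines. It equals $I_p$, unless $p=2$ and the path to $o_2$ leaves $I_2$ at an end. In that case $J$ also contains the third neighbour of that end. For an outer vertex not in $J$, the intersection of the admissible lines through it is the segment spanned by it and $J$. This segment determines the vertex.

Thus the claim can fail only if $p=2$, one of the vertices, say $y_2$, is the extra vertex of $J$, and $y'_2\in I_2$. Then exactly one of $a,b$ is even, and there is a point of the second kind. At that point $y_2$ lies in a descending direction from $\mu_2$, so it is deeper than both ends of $I_2$. By (T2), no vertex of $I_2$ is deeper than both ends. This contradicts (8.2) and proves the claim.

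Take a good point, and let $w,w'$ be the projections of $y,y'$. The claim gives $N(w,w')\mid N$. By (8.2) we have $y'=\beta y$ with $\beta\notin\mathbb Q$, and (T4) gives $w'=\beta w$. Scale $\beta$ so that $\beta L_w\subset L_w$ with index $N(w,w')$. Then $\beta\in\mathcal O\smallsetminus\mathbb Z$ has norm at most $N$. Hence $N(w,w')=N$ and $y'=\alpha^{\pm1}y$.

For $p\mid N$ it follows that $y_p\ne y'_p$, and that $w_p,w'_p$ are the two ends of $I_p$. A non-outer vertex projecting to an end either equals that end or lies in the direction of $o_p$ from it. The latter can occur at only one end. So one of $y_p,y'_p$ has depth $0$, and therefore both do. After interchanging $y$ and $y'$ if necessary, we have $y'=\alpha y$ and
$$y_p=u_p,\qquad y'_p=v_p\qquad(p\mid N).\tag{8.3}$$
These equalities do not depend on the point and exclude the exponent $-1$. Thus
$$y'=\alpha y\quad\text{at every good point.}\tag{8.4}$$

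### 8.4. Conclusion

Let $p\nmid N$. By (8.4), the vertices $y_p,y'_p$ are at the same distance from $\mu_p$. Suppose that this distance is positive, and let $\delta,\delta'$ be their directions at a good point. Since $\delta$ is descending, $\delta'=\alpha\delta\ne\delta$.

If $e_p=0$, every rotation at $p$ gives a good point. By double transitivity we can arrange that $\delta'\ne\alpha\delta$, contradicting (8.4).

If $e_p>0$, some translation makes exactly one of $\delta,\delta'$ non-descending. This is clear if one of them is $\infty$. Otherwise it holds because no non-empty proper subset of $\mathbb F_p$ is invariant under a non-zero translation. We obtain a point of the first kind at which $y_p$ and $y'_p$ have different depths, contradicting (8.2).

Hence $y_p=y'_p=\mu_p$ for all $p\nmid N$. Together with (8.3), this proves (8.1). The Main Lemma is proved. ∎

## 9. Curves of Arbitrary Degree

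We prove Theorem 1.3. For $d=1$ it follows from Theorem 1.1 and the lines through $(\xi,\xi')$ and $(\xi',\xi)$. So let $d\ge2$.

### 9.1. The lower bound

Let $h$ be a monic polynomial whose roots are $d+1$ distinct singular moduli. The curve
$$\frac{h(X)-h(Y)}{X-Y}=0$$
has degree $d$ and contains the $d^2+d$ ordered pairs of distinct roots.

For the polynomial $X^{d+1}+X$, the same formula gives a smooth projective curve. Hence the curve is irreducible for a non-empty Zariski open set of root tuples. Tuples of singular moduli with pairwise different CM fields are Zariski dense, and the curve determines $h$ up to an additive constant. So we obtain infinitely many irreducible curves, of which only finitely many are special. This proves the lower bound and the last assertion of the theorem.

### 9.2. Moving curves

Let $\Omega$ be an algebraic closure of the field of meromorphic functions on $\mathbb H$, with the derivation $d/dz$. Call $F\in\Omega[X,Y]$ *moving* if it is irreducible of degree $d$ and not proportional to a polynomial over $\mathbb C$.

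Let $n>d^2$. Let $W\subset\mathbb C^{2n}$ be the algebraic set of $n$-tuples of points at which some non-zero polynomial of degree at most $d$ vanishes. Suppose that infinitely many non-special irreducible curves of degree $d$ each contain $n$ distinct CM-points. By Bézout's theorem, the resulting tuples are different. One of them, coming from a curve $C_0$, is therefore the value at some $z_0$ of $j$-maps $(u_i,v_i)_{i\le n}$ parametrizing a special curve in $W$.

At $z_0$, the polynomials of degree at most $d$ vanishing at the $n$ points form a space of dimension $1$. Cramer's rule gives a polynomial $F$, with coefficients polynomial in the $u_i,v_i$, that vanishes at all $(u_i,v_i)$ and specializes to an equation of $C_0$.

Reducibility is a closed condition on ternary forms, so $F$ is irreducible over $\Omega$. If it were proportional to a polynomial over $\mathbb C$, then $C_0$ would contain a special curve. Thus $F$ is moving.

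### 9.3. Non-isogenous coordinates

Suppose that in each of our tuples no two distinct coordinates are isogenous. By Theorem 2.1, their Zariski closure has a special component of positive dimension. Within each curve factor of this component, the coordinates agree at a dense set of points, and so agree identically.

We may therefore choose the special curve so that all $u_i,v_i$ lie in $\mathbb C\cup\{t\}$, for a single non-constant $j$-map $t$. Write $F=\sum_{i\le e}t^iF_i$ with $F_i\in\mathbb C[X,Y]$ and $F_e\ne0$.

The constant points are common zeros of $F$ and $F_e$, so there are at most $d\deg F_e$ of them. The other points lie on $X=t$ or $Y=t$. If $\deg F_e<d$, this gives $n\le d(d-1)+2d=d^2+d$.

If $\deg F_e=d$, then as $t\to\infty$ the polynomial $t^{-e-d}F(tX,tY)$ tends to the leading form $\Psi$ of $F_e$. Suppose that there are $k$ points $(t,\xi)$ and $l$ points $(\xi,t)$ with $\xi$ constant, and $\epsilon\in\{0,1\}$ points $(t,t)$. After rescaling, the first $k$ points give $k$ distinct roots on the line $X=1$ tending to $Y=0$. Hence $Y^k\mid\Psi$. Similarly $X^l\mid\Psi$ and $(X-Y)^\epsilon\mid\Psi$. So $k+l+\epsilon\le d$, and again $n\le d^2+d$.

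### 9.4. The general upper bound

It remains to show that a moving $F$ vanishes at $O(d^2)$ pairs of $j$-maps. Normalize one coefficient of $F$ to be $1$. Discard the pairs with an entry identically $0$ or $1728$; there are at most $4d$.

Every non-constant $j$-map satisfies
$$\Bigl(\frac{u''}{u'}\Bigr)'-\frac12\Bigl(\frac{u''}{u'}\Bigr)^2+R(u)u'^2=0,\qquad R(X)=\frac{X^2-1968X+2654208}{2X^2(X-1728)^2}.\tag{9.1}$$
We use three known results.

- **Freitag–Scanlon** [FS, Proposition 5.2 of the arXiv version]. Let $x,y\notin\Omega$ be solutions of (9.1) in a differential extension of $\Omega$. Then $x,x',x''$ are algebraically independent over $\Omega$. So are $x,y$, unless $\Phi_N(x,y)=0$ for some $N$.
- **Seidenberg** [Se]. Consider a strictly ascending chain of ideals in a polynomial ring over a field, the $i$th ideal being generated in degrees at most $i$. Its length is bounded in terms of the number of variables alone.
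- **Hermann** [He]. If polynomials $G_i$ over a field generate the unit ideal, then $1=\sum A_iG_i$ with the $\deg A_i$ bounded in terms of the $\deg G_i$ and the number of variables.

Extend $d/dz$ to a derivation $\partial$ of $\Omega(X,Y)[P_1,Q_1,P_2,Q_2]$ by
$$\partial X=P_1,\qquad\partial P_1=P_1Q_1,\qquad\partial Q_1=\tfrac12Q_1^2-R(X)P_1^2,$$
and by the same formulas for $Y,P_2,Q_2$. Put
$$G_0=F,\qquad G_{i+1}=\bigl(X(X-1728)Y(Y-1728)\bigr)^2\,\partial G_i.$$
Then $G_i$ is a polynomial of degree at most $d+8i$ in $X,Y$, and of degree at most $i$ in the other variables. Each remaining pair extends to a common zero of all the $G_i$. Indeed, for an entry $u$ take $(P,Q)=(u',u''/u')$ if $u$ is non-constant, and $(0,0)$ otherwise.

The ring $\mathcal B=\Omega[X,Y]_{(F)}[P_1,Q_1,P_2,Q_2]$ is stable under $\partial$. Its quotient by $F$ is a polynomial ring in four variables over the function field of $F=0$. By Seidenberg's theorem there is an absolutely bounded $m$ such that $G_{m+1}$ lies in $I=(G_0,\dots,G_m)\mathcal B$. Thus $I$ is a differential ideal.

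Suppose that $I\ne\mathcal B$. In characteristic zero, a minimal prime over $I$ is differential. We obtain a generic point $(x,y)$ of $F=0$ in a differential extension of $\Omega$, where each coordinate either has derivative zero or solves (9.1). Both coordinates are transcendental over $\Omega$, since $d\ge2$. There are three possibilities.

- If $x'=y'=0$, then $F$ divides the polynomial obtained by differentiating its coefficients. By our normalization, $F\in\mathbb C[X,Y]$.
- If just one derivative vanishes, say $y'=0$, then $x,x',x''$ are algebraic over $\Omega(y)$, contrary to [FS].
- If neither vanishes, [FS] gives $F\mid\Phi_N$ for some $N$.

All three are impossible, so $I=\mathcal B$.

By Hermann's bound, the relation $1=\sum A_iG_i$ in $\mathcal B/(F)$ amounts to a solvable linear system of absolutely bounded size. Its coefficients are polynomials in $X,Y$ of degree $O(d)$. Cramer's rule gives a polynomial $T\in\Omega[X,Y]$ of degree $O(d)$, not divisible by $F$, that lies in the polynomial ideal $(G_0,\dots,G_m)$. All remaining pairs are common zeros of $F$ and $T$. By Bézout's theorem there are $O(d^2)$ of them. Theorem 1.3 is proved. ∎
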